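\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\mad}{mad}
\newcommand{\IF}[1]{({\cal I},{\cal F}_{#1})}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\title{Partitioning sparse graphs into an independent set and a forest of
bounded degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has an $\IF{d}$-partition if deleting some independent set leaves a
forest of maximum degree at most $d$. Dross, Montassier and Pinlou proved
that such a partition exists when the maximum average degree is less than
$3-\frac{2}{d+2}$ and, for $d\ge 3$, when it is less than $3-\frac1d$. We
derive both theorems from one short counting argument, which relies only on
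Hall's theorem and has no reducible configurations and no discharging. A
variant of the argument gives the sharp bound $3-\frac{1}{d+1}$ of Chen, Yu
and Wang for all $d\ge2$.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple.

Given two classes of graphs ${\cal G}_1$ and ${\cal G}_2$, a
\emph{$({\cal G}_1,{\cal G}_2)$-partition} of a graph $G$ splits $V(G)$ into
two possibly empty sets, the first inducing a member of ${\cal G}_1$ and the
second a member of ${\cal G}_2$. Three classes appear below:
\begin{itemize}
\item ${\cal I}$, the edgeless graphs,
\item $\Delta_d$, the graphs in which all degrees are at most $d$,
\item ${\cal F}_d$, the forests that belong to $\Delta_d$.
\end{itemize}
The \emph{maximum average degree} $\mad(G)$ is the largest value of
$2|E(H)|/|V(H)|$ for a non-empty subgraph $H$ of $G$. A graph has
\emph{girth} at least $g$ if none of its cycles is shorter than $g$.

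Borodin, Ivanova, Montassier, Ochem and Raspaud~\cite{BIMOR} obtained
$({\cal I},\Delta_d)$-partitions when $\mad(G)<3-\frac{2}{d+2}$. Borodin and
Kostochka raised the bound to $\frac{12}{5}$ for $d=1$~\cite{BK11}, and to
$3-\frac1{d+1}$ for $d\ge2$, which they showed to be sharp~\cite{BK14}.
Dross, Montassier and Pinlou~\cite{DMP} required the second part to be a
forest as well, and proved Theorems~\ref{t-main} and~\ref{t-main2} below.

Later, Chen, Yu and Wang~\cite{CYW} reached the sharp bound for
$\IF{d}$-partitions with $d\ge2$, and Yancey~\cite{Y} extended their result
to two forests of bounded degree. Cranston and Yancey~\cite{CY} found the
sharp bound when the trees of the forest must have bounded order. Each of
these results implies Theorem~\ref{t-main2}. To our knowledge, all earlier
proofs of that theorem use reducible configurations and discharging, together
with an auxiliary rooted forest in~\cite{DMP} and with the potential method
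in the later papers.

By contrast, Theorem~\ref{t-main} already has a short proof. Nadara and
Smulewicz~\cite{NS} deduced it from their theorem that every graph $G$ has an
independent set $I$ with $\mad(G-I)\le\mad(G)-1$. It also follows from the
recent theorem of Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP}:
for $a,b>0$, a graph with $\mad(G)<a+b$ splits into two parts of maximum
average degree less than $a$ and less than $b$. These statements do not yield
Theorem~\ref{t-main2}, since a star with $2d-2$ leaves has maximum average
degree less than $2-\frac1d$.

We give a common proof of the two main theorems of~\cite{DMP}:

\begin{theo}[Dross, Montassier and Pinlou~\cite{DMP}]\label{t-main}
For every real $M<3$ and every non-negative integer $d\ge\frac{2}{3-M}-2$,
each graph $G$ with $\mad(G)<M$ has an $\IF{d}$-partition.
\end{theo}

\begin{theo}[Dross, Montassier and Pinlou~\cite{DMP}]\label{t-main2}
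For every real $M$ with $\frac83\le M<3$ and every integer
$d\ge\frac{1}{3-M}$, each graph $G$ with $\mad(G)<M$ has an
$\IF{d}$-partition.
\end{theo}

The whole proof is in Section~\ref{p-main}. Its outline is that of Nadara and
Smulewicz~\cite{NS}, which is the closest earlier argument: share each edge
between its ends, orient it according to the larger share, shift the shares
around directed cycles, and pick an independent set greedily. Our new step is
to cut each edge into an \emph{odd} number of \emph{indivisible} tokens. The
larger share then exceeds one half by a fixed amount, and a non-zero share
cannot be very small, so degrees can be bounded by counting tokens. This
gains the factor $2$ that separates the two theorems. In exchange, the
orientation can no longer be made acyclic as in~\cite{NS}. However, the edges
of its directed cycles are shared almost equally, and this is enough.

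Section~\ref{p-sharp} is not needed for the two theorems above. It shows that
one more idea gives the sharp bound:

\begin{theo}[Chen, Yu and Wang~\cite{CYW}]\label{t-sharp}
For every integer $d\ge2$, each graph $G$ with $\mad(G)\le3-\frac1{d+1}$ has
an $\IF{d}$-partition.
\end{theo}

Euler's formula gives $\mad(G)<\frac{2g}{g-2}$ for a planar graph $G$ of
girth at least $g$. Hence the following statement, which implies the three
results on planar graphs in~\cite{DMP}:

\begin{cor}[Chen, Yu and Wang~\cite{CYW}]\label{c-main}
A planar graph has
\begin{enumerate}
\item an $\IF{4}$-partition if its girth is at least $7$,
\item an $\IF{2}$-partition if its girth is at least $8$.
\end{enumerate}
\end{cor}

Section~\ref{p-main} already covers the even values of $d$ in
Theorem~\ref{t-sharp}, and therefore Corollary~\ref{c-main}.
Table~\ref{tab1} shows where each bound is proved.

\begin{table}[ht]
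\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Degree & Hypothesis & First proof & Proof here\\ \hline
$d\ge0$ & $\mad(G)<3-\frac{2}{d+2}$ & Dross et al.~\cite{DMP}
  & Section~\ref{p-main}\\ \hline
$d\ge3$ & $\mad(G)<3-\frac1d$ & Dross et al.~\cite{DMP}
  & Section~\ref{p-main}\\ \hline
$d=1$ & $\mad(G)\le\frac{12}{5}$ & Borodin and Kostochka~\cite{BK11}
  & Section~\ref{p-main}\\ \hline
$d\ge2$ even & $\mad(G)\le3-\frac1{d+1}$ & Chen et al.~\cite{CYW}
  & Section~\ref{p-main}\\ \hline
$d\ge3$ odd & $\mad(G)\le3-\frac1{d+1}$ & Chen et al.~\cite{CYW}
  & Section~\ref{p-sharp}\\ \hline
\end{tabular}
\caption{Sufficient conditions for an $\IF{d}$-partition.}\label{tab1}
\end{table}

\section{Proof of Theorems~\ref{t-main} and~\ref{t-main2}}\label{p-main}

Both theorems reduce to a single statement.

\begin{lemm}\label{l-main}
Let $d$, $s$ and $t$ be integers with $1\le s\le t$ and $2t+1<(d+2)s$. If
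$\mad(G)\le3-\frac{2s-1}{2t+1}$, then $G$ has an $\IF{d}$-partition.
\end{lemm}

In Theorem~\ref{t-main}, we have $\mad(G)<3-\frac2{d+2}$. If $d=0$, then $G$
is a forest, and so it is bipartite. If $d\ge1$, take $s=2$ and $t=d+1$. The
bound in the lemma is then $3-\frac{3}{2d+3}\ge3-\frac{2}{d+2}$.

In Theorem~\ref{t-main2}, we have $d\ge3$ and $\mad(G)<3-\frac1d$. Take $s=1$
and $t=\lfloor d/2\rfloor$, so that $d\le2t+1\le d+1$. The bound in the lemma
is then $3-\frac1{2t+1}\ge3-\frac1d$.

\medskip
We now prove Lemma~\ref{l-main}. Set
\[
q=2t+1 \qquad\text{and}\qquad c=(t+1)+(q-s),
\]
so that the hypothesis on $G$ reads $\mad(G)\le2c/q$. Place $q$ tokens on
every edge. A \emph{distribution} hands each token to one end of its edge, in
such a way that no vertex holds more than $c$ tokens. The \emph{share}
$x(v,z)$ is the number of tokens of the edge $vz$ held by $v$. Thus
$x(v,z)+x(z,v)=q$. The next lemma is a form of Hakimi's orientation
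theorem~\cite{Hakimi}.

\begin{lemm}\label{hall}
For any positive integers $q$ and $c$ with $\mad(G)\le2c/q$, a distribution
exists.
\end{lemm}

\begin{proof}
Give each vertex $c$ slots, and allow a token to use the slots at both ends
of its edge. By Hall's theorem~\cite{Hall}, the tokens can be put in distinct
slots provided that every set of $n\ge1$ tokens is allowed at least $n$ slots
in total. If $H$ is the subgraph formed by the edges carrying these $n$
tokens, then they are allowed $c|V(H)|\ge q|E(H)|\ge n$ slots.
\end{proof}

The \emph{cost} of an edge is the larger of its two shares. Fix a
distribution of minimum total cost. Orient each edge away from the end with
the larger share, that is, $v\to z$ when $x(v,z)\ge t+1$.

\begin{lemm}\label{cycle}
If an arc $v\to z$ lies on a directed cycle, then $x(v,z)=t+1$ and
$x(z,v)=t$.
\end{lemm}

\begin{proof}
On each arc of the cycle, pass one token from the tail to the head. Every
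vertex holds as many tokens as before. An arc of cost $t+1$ has its two
shares exchanged and keeps its cost. Any other arc of the cycle becomes
cheaper, so by minimality there is no other.
\end{proof}

To choose the independent set, we adapt the classical greedy construction of
the kernel of an acyclic digraph.

\begin{lemm}\label{greedy}
Every oriented graph has an independent set $I$ with the following property.
Each vertex $v\notin I$ has a neighbour $u_v\in I$ and an out-neighbour $w_v$
such that either $w_v=u_v$, or $u_v\to v\to w_v$ is part of a directed cycle.
In particular, some directed path leads from $v$ to $I$.
\end{lemm}

\begin{proof}
Let $R(v)$ be the set of vertices reachable from $v$ by a directed path,
including $v$ itself. Go through the vertices in non-decreasing order of
$|R(v)|$, and put a vertex in $I$ whenever none of its neighbours is in $I$
yet. A vertex $v\notin I$ then has a neighbour $u_v\in I$ with
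$|R(u_v)|\le|R(v)|$. If $v\to u_v$, take $w_v=u_v$. Otherwise $u_v\to v$, so
$R(v)\subseteq R(u_v)$, and these two sets must be equal. Hence there is a
directed path from $v$ to $u_v$, and we take for $w_v$ its second vertex.
\end{proof}

\subsection*{Counting the tokens}

Apply Lemma~\ref{greedy} to our orientation, and let $F=V(G)\setminus I$.
Every $v\in F$ satisfies:
\begin{itemize}
\item[(a)] $x(v,u_v)\ge t$;
\item[(b)] if $w_v\in F$, then $x(v,w_v)=t+1$;
\item[(c)] the edges other than $vw_v$ give $v$ at most $q-s$ tokens in
total.
\end{itemize}
Indeed, $x(v,w_v)\ge t+1$. This gives (c), and also (a) when $w_v=u_v$. When
$w_v\ne u_v$, which is the case if $w_v\in F$, Lemma~\ref{cycle} gives (a)
and (b).

\begin{lemm}\label{forest}
The graph $G[F]$ is a forest.
\end{lemm}

\begin{proof}
Suppose that $G[F]$ contains a cycle $C$, say of length $\ell$. The $q\ell$
tokens of its edges are held by its $\ell$ vertices. By (a), each vertex of
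$C$ holds at most $c-t\le q$ of them. Since a directed path leads from $C$ to
$I$, some arc goes from a vertex of $C$ to a vertex outside $C$. Its tail
holds at most $c-(t+1)<q$ of these tokens. The total is therefore less than
$q\ell$, a contradiction.
\end{proof}

\begin{lemm}\label{degree}
The graph $G[F]$ has maximum degree at most $d$.
\end{lemm}

\begin{proof}
Let $vz$ be an edge of $G[F]$. Then $x(v,z)\le q-s$: this follows from (c) if
$z\ne w_v$, and from (b) and $t+1=q-t\le q-s$ if $z=w_v$. By symmetry
$x(z,v)\le q-s$, which means that $x(v,z)\ge s$.

Now let $v\in F$ have $m$ neighbours in $F$. The $m$ edges to these
neighbours give $v$ at least $s$ tokens each, and so does $vu_v$, by (a). At
least $m$ of these $m+1$ edges differ from $vw_v$. By (c), we get
$ms\le q-s<(d+1)s$, and thus $m\le d$.
\end{proof}

So $(I,F)$ is an $\IF{d}$-partition of $G$. This proves Lemma~\ref{l-main},
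and with it Theorems~\ref{t-main} and~\ref{t-main2}.

\section{Proof of Theorem~\ref{t-sharp}}\label{p-sharp}

We now use an even number of tokens, so we need a rule for breaking ties. It
comes from the standard way of rounding a flow along cycles.

Let $k=d+1\ge3$, $q=2k$ and $c=3k-1$. Then $\mad(G)\le2c/q$, so a
distribution exists by Lemma~\ref{hall}. In this section, the \emph{cost} of
an edge $vz$ is $\max\{x(v,z),x(z,v),k+1\}$. An edge is \emph{special} if its
shares are $k$ and $k$, or $1$ and $2k-1$. Among the distributions of minimum
total cost, fix one with the fewest special edges.

\begin{lemm}\label{special}
The special edges form a forest.
\end{lemm}

\begin{proof}
Suppose that they contain a cycle. All shares on it are positive, so we may
pass one token along each of its edges, in either of the two directions
around the cycle. Shares $(k,k)$ become $(k-1,k+1)$ or $(k+1,k-1)$, at the
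same cost. Shares $(1,2k-1)$ become $(0,2k)$ in one direction and $(2,2k-2)$
in the other, which changes the cost by $+1$ and $-1$ respectively. So one of
the two directions does not increase the total cost. As $k\ge3$, no edge of
the cycle remains special, contrary to our choice.
\end{proof}

Root each tree of this forest. Orient each edge with equal shares from son to
father, and each other edge of $G$ away from the end with the larger share.
Passing one token along every arc of a directed cycle increases no cost, and
lowers each cost on that cycle that exceeds $k+1$. Hence all shares on a
directed cycle lie between $k-1$ and $k+1$.

\subsection*{Counting the tokens}

Apply Lemma~\ref{greedy} and let $F=V(G)\setminus I$. By the previous
paragraph, every $v\in F$ satisfies:
\begin{itemize}
\item[(a$'$)] $x(v,u_v)\ge k-1\ge2$;
\item[(b$'$)] if $w_v\in F$, then $x(v,w_v)\le k+1\le2k-2$;
\item[(c$'$)] either $x(v,w_v)\ge k+1$, or $x(v,w_v)=k$ and $w_v$ is the
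father of $v$.
\end{itemize}

\begin{lemm}\label{final}
The graph $G[F]$ is a forest of maximum degree at most $d$.
\end{lemm}

\begin{proof}
On a cycle of $G[F]$, each vertex would hold at most $c-(k-1)=q$ tokens of
the cycle, and the tail of an arc leaving the cycle at most $c-k<q$. As in
Lemma~\ref{forest}, this is impossible.

Let $vz$ be an edge of $G[F]$ with $x(v,z)\le1$, that is, $x(z,v)\ge2k-1$. By
(b$'$) we have $v\ne w_z$. As $z$ holds at most $3k-1$ tokens, (c$'$) shows
that $x(z,w_z)=k$, that $x(z,v)=2k-1$, and that $w_z$ is the father of $z$.
So $vz$ is special and $v$ is not the father of $z$. We conclude that
$x(v,z)=1$ and that $z$ is the father of $v$.

Suppose that some $v\in F$ has at least $k$ neighbours in $F$. Among these
neighbours and $u_v$, choose $k$ vertices other than $w_v$. The vertex $v$
gets at least $2$ tokens from the edge to each of them, and at least $k+1$
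from $vw_v$, except that the edge to its father may give one token fewer. So
$v$ holds at least $2k+(k+1)-1>c$ tokens, a contradiction.
\end{proof}

Thus $(I,F)$ is an $\IF{d}$-partition of $G$, which proves
Theorem~\ref{t-sharp}.

\end{document}
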